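\documentclass[oneside]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\nbf}{\mathbf{n}}
\newcommand{\sbf}{\mathbf{s}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\vbf}{\mathbf{v}}

\begin{document}

\title{Exponential sums with several polynomial exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain a power saving for exponential sums modulo a prime $p$ with
phase $a_1g^{f_1(x)}+\cdots+a_dg^{f_d(x)}$, when the order of $g$ has
enough large factors. In particular, for every $d$ the Diffie--Hellman
tuples $(g^x,g^{x^2},\ldots,g^{x^d})$ are equidistributed for almost
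all primes $p$ and all primitive roots $g$.
\end{abstract}

\section{Introduction}
Let $g$ be an element of order $T$ in $\F_p^*$, let
$f_1,\ldots,f_d\in\Z[X]$, and write $e_m(t)=e^{2\pi it/m}$. For
$\abf\in\F_p^d$ we set
\begin{equation}\label{Sdef}
S(\abf;N,H)=\sum_{N<x\le N+H}
e_p\big(a_1g^{f_1(x)}+\cdots+a_dg^{f_d(x)}\big).
\end{equation}
If $d=1$, $f_1(X)=X$, $H=T$ and $a_1\ne0$, the theory of Gauss sums
shows that this is at most $p^{1/2}$ in modulus, which is useful for
$T>p^{1/2+\ep}$. Bourgain, Glibichuk and Konyagin \cite{BGK} saved a
power of $p$ as soon as $T>p^\ep$, and Bourgain \cite{BouMordell}
extended their result to any number of linear exponents.

Non-linear exponents arise from the Diffie--Hellman key exchange. The
triples $(g^x,g^y,g^{xy})$ were shown to be equidistributed by
Canetti, Friedlander and Shparlinski \cite{CFS} for primitive roots,
by Canetti et al.\ \cite{CFKLLS} for $T>p^{3/4+\ep}$, and by Bourgain
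\cite{BouDH} for $T>p^\ep$. These results depend on having two
independent variables. It is natural to ask for the same conclusion
for the one-variable family
\begin{equation}\label{tuple}
(g^x,g^{x^2},\ldots,g^{x^d}),\qquad x\bmod T,
\end{equation}
which forms the data in the strong Diffie--Hellman assumption of Boneh
and Boyen \cite{BB}.

For a single exponent $x^n$ there are bounds of Friedlander, Hansen
and Shparlinski \cite{FHS}. Bourgain \cite{BouSq} treated sums with
quadratic exponents, and we claim nothing new in degree two. The
exponent $1/x$ was studied by Bourgain and Shparlinski \cite{BS}. We
know of no earlier equidistribution theorem for \eqref{tuple} with
$d\ge3$.

The difficulty is a lack of symmetry. For linear exponents, a
translation $x\mapsto x+y$ multiplies each term of the phase by a
constant, and so one large sum produces many others. This fails for
\eqref{tuple}, since $g^{x^2}$ is multiplied by $g^{2xy+y^2}$. When
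$T$ is composite, the Chinese Remainder Theorem does turn the complete
sum into a multilinear one. However, the lengths of the new variables
have product less than $p$. Even for $d=1$, the general multilinear
estimate of Bourgain \cite{BouMulti} needs this product to exceed $p$.

We shall show that a bounded number of factors is nonetheless
sufficient. Let us say that $T$ is \emph{$(k,\ep)$-factorable} if
\[T=T_0T_1\cdots T_k\]
with the factors pairwise coprime, and with $T_1,\ldots,T_k$
square-free and greater than $p^\ep$. No condition is placed on the
size or shape of $T_0$. Our main result is the following.

\begin{thm}\label{thm_main}
Let $f_1,\ldots,f_d\in\Z[X]$ be non-constant, and suppose that
$f_i-f_j$ is non-constant whenever $i\ne j$. For each $\ep>0$ there is
a $\delta=\delta(d,\ep)>0$ such that, if the order $T$ of $g$ is
$(2d,\ep)$-factorable, then
\[S(\abf;N,H)\ll Tp^{-\delta}\]
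for all $N$, all $H\le T$ and all non-zero $\abf\in\F_p^d$. The
implied constant depends only on $\ep$ and the polynomials $f_i$.
\end{thm}

The hypotheses on the polynomials cannot be weakened, for if some
$f_i$ or $f_i-f_j$ is constant then a suitable non-zero $\abf$ makes
the phase constant. By the usual passage from exponential sums to
discrepancy we deduce:

\begin{thm}\label{thm_disc}
Under the hypotheses of Theorem \ref{thm_main}, for any integer $H$
with $1\le H\le T$ the points
\begin{equation}\label{points}
\left(\frac{g^{f_1(x)}}{p},\ldots,\frac{g^{f_d(x)}}{p}\right)\bmod 1,
\qquad N<x\le N+H,
\end{equation}
have discrepancy $O(TH^{-1}p^{-\delta})$, for some
$\delta=\delta(d,\ep)>0$.
\end{thm}

Taking $f_i(X)=X^i$ gives the tuples \eqref{tuple}. Taking
$f_i(X)=f(X+i)$ with $\deg f\ge2$ gives the joint distribution of $d$
consecutive terms of the sequence $g^{f(x)}$.

It is important that the number of factors required does not grow as
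$\ep$ decreases. Because of this the theorem applies to a typical
prime.

\begin{thm}\label{thm_almost}
Let $f_1,\ldots,f_d$ be as in Theorem \ref{thm_main}, and let
$\theta>0$. There is a $\delta=\delta(d,\theta)>0$ with the following
property. For large $X$, all but at most $\theta\pi(X)$ of the primes
$p\le X$ are such that the points \eqref{points}, with $H=T$, have
discrepancy $O(p^{-\delta})$ for every $g$ of order
$T\ge p^{1-\delta}$.

In particular, for each $d$ there is a set of primes of relative
density $1$ along which the tuples \eqref{tuple} become
equidistributed, uniformly over all primitive roots $g$.
\end{thm}

Much smaller orders are allowed if they have no large prime factor.

\begin{thm}\label{thm_smooth}
The conclusions of Theorems \ref{thm_main} and \ref{thm_disc} also
hold if $T>p^\ep$ is square-free and has no prime factor greater than
$T^{1/(4d)}$.
\end{thm}

These results do not answer the question for every $p$ and $g$. In
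particular the case in which $T$ is prime, which is the one preferred
in cryptography, is left open.

The proof removes the terms of the phase one at a time, at a cost of
two factors of $T$ for each term. After an application of H\"older's
inequality we allow the coefficient of the unwanted term to run over
all of $\F_p$. This loses a factor $p$, but orthogonality then imposes
an equation on the variables, and a sharp mean value estimate recovers
the loss. Heath-Brown and Pierce \cite{HBP} use this device to remove
a polynomial phase from a character sum, with Vinogradov's mean value
theorem as the input. Here the input comes from \cite{BGK}. What
remains is to prove that the equation which removes one term seldom
removes a second term as well, and this is the purpose of the second
factor of $T$. We use its multiplicative action on Fourier
coefficients, in the spirit of \cite{BGK} and \cite{BouMordell},
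together with Weil's bound.

Throughout, $\eta$ denotes an arbitrarily small positive number, which
need not be the same at each occurrence. Implied constants may depend
on $\eta$, $\ep$ and $f_1,\ldots,f_d$, and $p$ is taken to be large in
terms of these. We write $\omega(m)$ for the number of distinct prime
factors of $m$, and $\E_y$ for an average over the range of $y$.

\section{H\"older's inequality with a free coefficient}\label{sec_red}
We start by discarding a finite set of primes. Let $D$ be the largest
of the degrees of the $f_i$. For $i\ne j$, either $1,f_i,f_j$ are
linearly independent over $\Q$, or else
\begin{equation}\label{dep}
f_j=cf_i+c'\qquad\text{with }c,c'\in\Q\text{ and }c\ne0,1.
\end{equation}
We may therefore fix an integer $L\ge D$ so that every prime $\ell>L$
has the following properties.
\begin{enumerate}
\item[(i)] Each $f_i$ is non-constant modulo $\ell$.
\item[(ii)] If $1,f_i,f_j$ are linearly independent over $\Q$, they
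remain so over $\F_\ell$.
\item[(iii)] If \eqref{dep} holds, then $\ell$ divides neither the
denominators of $c$ and $c'$ nor the numerators of $c$ and $c-1$.
\end{enumerate}
We call a pair $(h,m)$ \emph{admissible} if $h\in\F_p^*$ has order
$m$, where $m>p^\ep$ is square-free and has no prime factor
$\ell\le L$. By (i), such an $m$ satisfies
\begin{equation}\label{fibre}
\#\{y\bmod m: f_i(y)\equiv z\bmod m\}\le D^{\omega(m)}\ll p^\eta
\end{equation}
for every $i$ and $z$.

Now let $1\le k\le d$, and select any $k$ of our polynomials, which we
relabel as $f_1,\ldots,f_k$. Let $(h_j,m_j)$ be admissible for
$1\le j\le 2k$, and let $w_j$ be complex functions on $\Z/m_j\Z$ with
$|w_j|\le1$. For $\abf\in\F_p^k$ we define
\[M_k(\abf)=\E_{y_1,\ldots,y_{2k}}\,w_1(y_1)\cdots w_{2k}(y_{2k})\,
e_p\left(\sum_{i=1}^ka_i\prod_{j=1}^{2k}h_j^{f_i(y_j)}\right),\]
where $y_j$ runs modulo $m_j$. All our theorems will follow from the
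next estimate. In it $r$ is a positive integer depending only on
$\ep$, which will be specified in Section \ref{sec_add}.

\begin{prop}\label{prop_multi}
If $\abf\ne\mathbf{0}$ then $M_k(\abf)\ll p^{-\delta_k}$, where
$\delta_k=\ep(8r)^{-k}$.
\end{prop}

The proof is by induction on $k$, the case $k=1$ being treated in
Section \ref{sec_one}. Suppose then that $k\ge2$, and that the
proposition holds for $k-1$. If some $a_i$ vanishes we delete the
corresponding polynomial and fix $y_{2k-1}$ and $y_{2k}$. The average
over the other variables is then of the type $M_{k-1}$, with a
non-zero coefficient vector, and the result follows. Thus we may
assume that $a_1\cdots a_k\ne0$.

We separate the first two variables from the rest. Put
$\vbf=(y_3,\ldots,y_{2k})$ and
\[V_i(\vbf)=\prod_{j=3}^{2k}h_j^{f_i(y_j)},\]
and for $\xi_1,\ldots,\xi_k\in\F_p$ set
\[\Phi(\xi_1,\ldots,\xi_k)=\E_{y,y'}\,w_1(y)w_2(y')\,
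e_p\left(\sum_{i=1}^k\xi_ih_1^{f_i(y)}h_2^{f_i(y')}\right).\]
Here and below $y$ runs modulo $m_1$ and $y'$ runs modulo $m_2$. By
H\"older's inequality and positivity,
\begin{align}
|M_k(\abf)|^{4r}
&\le\E_\vbf\big|\Phi\big(a_1V_1(\vbf),a_2V_2(\vbf),\ldots,
a_kV_k(\vbf)\big)\big|^{4r}\nonumber\\
&\le\E_\vbf\sum_{\alpha\in\F_p}
\big|\Phi\big(\alpha,a_2V_2(\vbf),\ldots,a_kV_k(\vbf)\big)\big|^{4r}.
\label{free}
\end{align}

To expand the power we let $\ubf$ run over all $4r$-tuples of pairs
$(y^{(n)},y'^{(n)})$, and write
\[\sigma_i(\ubf)=\sum_{n=1}^{4r}(-1)^n
h_1^{f_i(y^{(n)})}h_2^{f_i(y'^{(n)})}\in\F_p.\]
The sum over $\alpha$ equals $p$ if $\sigma_1(\ubf)=0$, and vanishes
otherwise. Since the weights are bounded by $1$, we find from
\eqref{free} that
\begin{equation}\label{expanded}
|M_k(\abf)|^{4r}\le p\,\E_\ubf\,\mathbf{1}_{\sigma_1(\ubf)=0}
\left|\E_\vbf\,e_p\left(\sum_{i=2}^ka_i\sigma_i(\ubf)V_i(\vbf)\right)
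\right|.
\end{equation}
The inner average is of the type $M_{k-1}$, for the polynomials
$f_2,\ldots,f_k$. When $\sigma_2(\ubf)\ne0$ its coefficient vector is
non-zero, and the induction hypothesis applies. When
$\sigma_2(\ubf)=0$ we bound it by $1$.

Let $J_1$ be the proportion of tuples $\ubf$ for which
$\sigma_1(\ubf)=0$, and let $J_2$ be the proportion for which
$\sigma_1(\ubf)=\sigma_2(\ubf)=0$. Then \eqref{expanded} yields
\begin{equation}\label{step}
|M_k(\abf)|^{4r}\ll p^{1-\delta_{k-1}}J_1+pJ_2.
\end{equation}
Two estimates are needed here. The first says that the equation
$\sigma_1=0$ has essentially no more solutions than one would expect.

\begin{prop}\label{prop_J1}
We have $J_1\ll p^{-1+\eta}$.
\end{prop}

The second says that the equation $\sigma_2=0$ is a genuine further
constraint.

\begin{prop}\label{prop_J2}
We have $J_2\ll p^{-1+\eta}m_2^{-1}$.
\end{prop}

These are established in Sections \ref{sec_add} and \ref{sec_two}
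respectively. For Theorem \ref{thm_almost} we also require a standard
fact about shifted primes, whose proof is postponed to Section
\ref{sec_primes}.

\begin{lemma}\label{lem_primes}
Given an integer $k\ge1$ and a real $\theta>0$, there is an $\ep>0$
with the following property. For large $X$, all but at most
$\theta\pi(X)$ of the primes $p\le X$ are such that there are at least
$k$ primes $\ell>X^\ep$ with $\ell\mid p-1$ and $\ell^2\nmid p-1$.
\end{lemma}

\section{The additive component}\label{sec_add}
Our information about the additive structure of subgroups comes from
two known bounds. The first is due to Bourgain, Glibichuk and Konyagin
\cite{BGK}, and the second is a special case of the estimate of
Bourgain \cite{BouMordell} for sums of several geometric progressions.

\begin{lemma}\label{lem_BGK}
For each $\ep>0$ there is a $\rho=\rho(\ep)>0$ with the following
properties. Let $h\in\F_p^*$ have order $m>p^\ep$. Then
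\begin{equation}\label{bgk1}
\sum_{z\bmod m}e_p(\alpha h^z)\ll_\ep mp^{-\rho}
\end{equation}
for all $\alpha\in\F_p^*$. If $c$ is an integer with $c(c-1)$ coprime
to $m$, then
\begin{equation}\label{bgk2}
\sum_{z\bmod m}e_p(\alpha h^z+\beta h^{cz})\ll_\ep mp^{-\rho}
\end{equation}
for all non-zero $(\alpha,\beta)\in\F_p^2$.
\end{lemma}

From now on we take $r=\lceil1/\rho\rceil$, so that $2r\rho\ge2$.
Although \eqref{bgk1} says nothing about an individual sum with a
polynomial exponent, it does control the $2r$-th moment of such sums,
even with weights.

\begin{lemma}\label{lem_mean}
Let $(h,m)$ be admissible, and let $w$ be a function on $\Z/m\Z$ with
$|w|\le1$. Then for each $i$ we have
\[\sum_{\alpha\in\F_p}\Big|\E_{y\bmod m}\,w(y)\,
e_p\big(\alpha h^{f_i(y)}\big)\Big|^{2r}\ll p^\eta.\]
\end{lemma}

Indeed, on expanding the power we see that the left side is at most
$pm^{-2r}$ times the number of solutions of
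\[\sum_{n=1}^{2r}(-1)^nh^{f_i(y_n)}=0,\qquad y_n\bmod m.\]
By \eqref{fibre}, this number is at most $D^{2r\omega(m)}$ times the
number of solutions of $\sum(-1)^nh^{z_n}=0$ with $z_n$ modulo $m$.
Using orthogonality once more, and then \eqref{bgk1}, we obtain the
bound
\[D^{2r\omega(m)}\sum_{\alpha\in\F_p}
\big|\E_{z\bmod m}\,e_p(\alpha h^z)\big|^{2r}
\ll p^\eta(1+p^{1-2r\rho})\ll p^\eta.\]
This establishes the lemma.

Proposition \ref{prop_J1} follows at once. By orthogonality and
H\"older's inequality we have
\begin{align*}
pJ_1&=\sum_{\alpha\in\F_p}
\Big|\E_{y,y'}\,e_p\big(\alpha h_1^{f_1(y)}h_2^{f_1(y')}\big)\Big|^{4r}\\
&\le\E_{y'}\sum_{\alpha\in\F_p}
\Big|\E_y\,e_p\big(\alpha h_2^{f_1(y')}h_1^{f_1(y)}\big)\Big|^{2r},
\end{align*}
where we have lowered the exponent because each average is at most $1$
in modulus. For fixed $y'$ the product $\alpha h_2^{f_1(y')}$ runs
over $\F_p$, so that Lemma \ref{lem_mean} gives $pJ_1\ll p^\eta$.

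\subsection{The case of one exponent}\label{sec_one}
We can now begin the induction for Proposition \ref{prop_multi}. Let
$k=1$ and $a_1\ne0$. By \eqref{fibre}, the expression
$a_1h_2^{f_1(y')}$ takes each value in $\F_p$ for $O(p^\eta)$ residues
$y'$. Hence
\begin{align*}
|M_1(a_1)|^{2r}
&\le\E_{y'}\Big|\E_y\,w_1(y)\,
e_p\big(a_1h_2^{f_1(y')}h_1^{f_1(y)}\big)\Big|^{2r}\\
&\ll\frac{p^\eta}{m_2}\sum_{\alpha\in\F_p}
\Big|\E_y\,w_1(y)\,e_p\big(\alpha h_1^{f_1(y)}\big)\Big|^{2r}.
\end{align*}
This is $O(p^{\eta-\ep})$ by Lemma \ref{lem_mean}, and on taking
$\eta=\ep/2$ we obtain $M_1(a_1)\ll p^{-\ep/(4r)}\le p^{-\delta_1}$.

\section{Introduction of the second equation}\label{sec_two}
In this section we prove Proposition \ref{prop_J2}. For
$\xi=(\xi_1,\xi_2)\in\F_p^2$ let
\[\psi(\xi)=\Big|\E_y\,
e_p\big(\xi_1h_1^{f_1(y)}+\xi_2h_1^{f_2(y)}\big)\Big|^{2r},\]
so that $0\le\psi\le1$. If one of $\xi_1,\xi_2$ is fixed, the
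corresponding exponential may be treated as a weight in Lemma
\ref{lem_mean}. Thus $\psi$ has little mass on any horizontal or
vertical line:
\begin{equation}\label{lines}
\max_{\xi_2}\sum_{\xi_1\in\F_p}\psi(\xi_1,\xi_2)\ll p^\eta,\qquad
\max_{\xi_1}\sum_{\xi_2\in\F_p}\psi(\xi_1,\xi_2)\ll p^\eta.
\end{equation}
We define an operator $A$ on functions $\phi:\F_p^2\to\mathbb{C}$ by
\[(A\phi)(\xi)=\E_{y'}\,
\phi\big(h_2^{f_1(y')}\xi_1,\;h_2^{f_2(y')}\xi_2\big),\]
and we write $\|\phi\|^2=\sum_\xi|\phi(\xi)|^2$. Orthogonality shows
that
\[p^2J_2=\sum_{\xi\in\F_p^2}\Big|\E_{y,y'}\,
e_p\big(\xi_1h_1^{f_1(y)}h_2^{f_1(y')}
+\xi_2h_1^{f_2(y)}h_2^{f_2(y')}\big)\Big|^{4r}.\]
By H\"older's inequality in $y'$, the $2r$-th power of the absolute
value here is at most $(A\psi)(\xi)$. It follows that
$p^2J_2\le\|A\psi\|^2$, and so it will suffice to prove that
\begin{equation}\label{goal}
\|A\psi\|^2\ll p^{1+\eta}m_2^{-1}.
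\end{equation}

Suppose first that $f_2=cf_1+c'$ as in \eqref{dep}. By (iii) we may
regard $c$ and $c'$ as residues modulo $m_1$, with $c(c-1)$ coprime to
$m_1$. The sum $\sum_\xi\psi(\xi)$ is $p^2m_1^{-2r}$ times the number
of $y_1,\ldots,y_{2r}$ modulo $m_1$ for which the residues
$z_n=f_1(y_n)$ satisfy
\[\sum_{n=1}^{2r}(-1)^nh_1^{z_n}=\sum_{n=1}^{2r}(-1)^nh_1^{cz_n}=0.\]
We argue as for Lemma \ref{lem_mean}, with \eqref{bgk2} in place of
\eqref{bgk1}, and find that
\[\sum_\xi\psi(\xi)\ll p^\eta(1+p^{2-2r\rho})\ll p^\eta.\]
Now $0\le A\psi\le1$, and $A\psi$ has the same sum as $\psi$. Hence
$\|A\psi\|^2\ll p^\eta$, which gives \eqref{goal} since $m_2<p$.

We turn to the principal case, in which $1,f_1,f_2$ are linearly
independent. For brevity we write $m=m_2$. The group $G=(\Z/m\Z)^2$
acts on $\F_p^2$ by
\[\sbf\cdot\xi=(h_2^{s_1}\xi_1,\;h_2^{s_2}\xi_2).\]
There is a corresponding orthogonal decomposition
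$\psi=\sum_{\nbf\in G}\psi_\nbf$, where
\[\psi_\nbf(\xi)=\E_{\sbf\in G}\,e_m(-n_1s_1-n_2s_2)\,
\psi(\sbf\cdot\xi).\]
Since $\psi_\nbf(\sbf\cdot\xi)=e_m(n_1s_1+n_2s_2)\psi_\nbf(\xi)$, we
have $A\psi_\nbf=\lambda(\nbf)\psi_\nbf$ with
\[\lambda(\nbf)=\E_{y'}\,e_m\big(n_1f_1(y')+n_2f_2(y')\big).\]
The components with $\nbf$ of large order have small eigenvalues.

\begin{lemma}\label{lem_eigen}
If $\nbf$ has order $q$ in $G$, then
$|\lambda(\nbf)|\le D^{\omega(q)}q^{-1/2}$.
\end{lemma}

As $m$ is square-free, $\lambda(\nbf)$ factors into averages modulo
the primes $\ell\mid m$. If $\ell\mid q$, then $n_1$ and $n_2$ are not
both divisible by $\ell$. By (ii) the polynomial $n_1f_1+n_2f_2$ is
then non-constant modulo $\ell$, and its degree is at most $D<\ell$.
Weil's bound \cite[Chapter 11]{IK} shows that the factor at $\ell$ is
at most $(D-1)\ell^{-1/2}$ in modulus. The other factors are at most
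$1$, and the lemma follows.

For the components of small order we instead bound the norm, using
\eqref{lines}.

\begin{lemma}\label{lem_norm}
For each $q\mid m$ we have
\[\sum_{\substack{\nbf\in G\\ q\nbf=\mathbf{0}}}\|\psi_\nbf\|^2
\ll p^{1+\eta}\frac{q}{m}.\]
\end{lemma}

For the proof, let $K$ be the subgroup of $\F_p^*$ generated by
$h_2^q$, which has order $m/q$, and put
\[\psi^*(\xi_1,\xi_2)=\E_{\kappa\in K}\,\psi(\kappa\xi_1,\xi_2).\]
Averaging over $K$ in this way preserves $\psi_\nbf$ when
$qn_1\equiv0\bmod m$, and annihilates it otherwise. The sum in the
lemma is therefore at most $\|\psi^*\|^2$. The points with $\xi_1=0$
contribute
\[\sum_{\xi_2}\psi(0,\xi_2)^2\le\sum_{\xi_2}\psi(0,\xi_2)\ll p^\eta\]
to $\|\psi^*\|^2$. The non-zero $\xi_1$ fall into cosets $C$ of $K$,
and since $\psi\ge0$ their contribution is
\[\frac{q}{m}\sum_{\xi_2}\sum_C
\Bigg(\sum_{\xi_1\in C}\psi(\xi_1,\xi_2)\Bigg)^2
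\le\frac{q}{m}\sum_{\xi_2}
\Bigg(\sum_{\xi_1\in\F_p}\psi(\xi_1,\xi_2)\Bigg)^2
\ll p^{1+\eta}\frac{q}{m},\]
by \eqref{lines}. As $m<p$, these two bounds prove the lemma.

We now group the $\nbf$ according to their order, and combine Lemmas
\ref{lem_eigen} and \ref{lem_norm}. This produces
\[\|A\psi\|^2=\sum_{\nbf\in G}|\lambda(\nbf)|^2\|\psi_\nbf\|^2
\ll\sum_{q\mid m}\frac{D^{2\omega(q)}}{q}\cdot p^{1+\eta}\frac{q}{m}
=(1+D^2)^{\omega(m)}\frac{p^{1+\eta}}{m}.\]
Since $(1+D^2)^{\omega(m)}\ll p^\eta$ we obtain \eqref{goal}, and with
it Proposition \ref{prop_J2}.

\subsection{Proof of Theorem \ref{thm_main}}
We first finish the induction. Inserting Propositions \ref{prop_J1}
and \ref{prop_J2} into \eqref{step}, and noting that
$m_2>p^\ep\ge p^{\delta_{k-1}}$, we have
\[|M_k(\abf)|^{4r}\ll p^\eta(p^{-\delta_{k-1}}+m_2^{-1})
\ll p^{\eta-\delta_{k-1}}.\]
With $\eta=\delta_{k-1}/2$ this gives
$M_k(\abf)\ll p^{-\delta_{k-1}/(8r)}=p^{-\delta_k}$. Proposition
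\ref{prop_multi} is therefore proved.

Now let $T=T_0T_1\cdots T_{2d}$ be as in the theorem. We transfer to
$T_0$ every prime $\ell\le L$ which divides one of
$T_1,\ldots,T_{2d}$. The factors remain pairwise coprime, and each
$T_j$ with $j\ge1$ is reduced by a factor of at most $L!$. After
replacing $\ep$ by $\ep/2$ we may thus suppose that
$T_1,\ldots,T_{2d}$ exceed $p^\ep$ and have no prime factor
$\ell\le L$.

For $0\le j\le 2d$ choose $E_j$ with $E_j\equiv1\bmod T_j$ and
$E_j\equiv0\bmod T/T_j$, and put $h_j=g^{E_j}$. Then $h_j$ has order
$T_j$, and $(h_j,T_j)$ is admissible for $j\ge1$. If
$x\equiv y_j\bmod T_j$ for each $j$, then for any integer $b$ we have
\[g^{f_i(x)}=\prod_{j=0}^{2d}h_j^{f_i(y_j)},\qquad
e_T(bx)=\prod_{j=0}^{2d}e_T(bE_jy_j).\]
We fix $y_0$, and apply Proposition \ref{prop_multi} with $k=d$, with
coefficients $a_ih_0^{f_i(y_0)}$, and with weights
$w_j(y)=e_T(bE_jy)$. On summing over $y_0$ we deduce that
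\[\sum_{x\bmod T}e_p\left(\sum_{i=1}^da_ig^{f_i(x)}\right)e_T(bx)
\ll Tp^{-\delta_d},\]
uniformly in $b$. Finally we expand the characteristic function of the
interval $(N,N+H]$ in the characters $e_T(bx)$. The absolute values of
the coefficients have sum $O(\log T)$, whence
$S(\abf;N,H)\ll Tp^{-\delta_d}\log p$. Theorem \ref{thm_main} follows,
with $\delta=\delta_d/2$.

\subsection{Proof of Theorems \ref{thm_disc}, \ref{thm_almost} and
\ref{thm_smooth}}
We apply the Erd\H{o}s--Tur\'an--Koksma inequality
\cite[Theorem 1.21]{DT}, with frequencies $|a_i|<p/2$. It bounds the
discrepancy of the points \eqref{points} by
\[O\left(\frac1p+\frac{(\log p)^d}{H}
\max_{\abf\ne\mathbf{0}}|S(\abf;N,H)|\right).\]
Theorem \ref{thm_disc} is thus a consequence of Theorem
\ref{thm_main}, on halving $\delta$.

For Theorem \ref{thm_almost} we take $\ep$ from Lemma \ref{lem_primes}
with $k=2d$, and let $\delta\le\ep$ be acceptable in Theorem
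\ref{thm_disc}. Suppose that $p\le X$ is not one of the exceptions in
the lemma, and that $T\ge p^{1-\delta}$. Then $(p-1)/T<X^\ep$, so that
each of the $2d$ primes $\ell>X^\ep$ supplied by the lemma divides $T$
exactly once. Hence $T$ is $(2d,\ep)$-factorable, which proves the
first assertion.

For the second assertion, let $\Delta(p)$ be the largest discrepancy
of the points associated to \eqref{tuple}, as $g$ runs over the
primitive roots modulo $p$. Since $\theta$ was arbitrary, the primes
with $\Delta(p)>1/n$ have relative density zero for each fixed $n$. A
diagonal argument then gives a set of relative density $1$ on which
$\Delta(p)\to0$.

For Theorem \ref{thm_smooth} we form $T_1$ by multiplying together
prime factors of $T$ until the product first reaches $T^{1/(4d)}$.
Then $T^{1/(4d)}\le T_1<T^{1/(2d)}$. We form $T_2,\ldots,T_{2d}$ in
the same way from the unused primes. This is possible because, after
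$j<2d$ steps, the unused primes have product greater than
$T^{1-j/(2d)}\ge T^{1/(2d)}$. Thus $T$ is
$(2d,\ep/(4d))$-factorable, as required.

\subsection{A remark on the size of $\delta$}
The argument allows one to take
\[\delta=\frac{\ep}{4}(8r)^{-d},\qquad r=\lceil1/\rho(\ep/2)\rceil,\]
in Theorem \ref{thm_main}, with $\rho$ as in Lemma \ref{lem_BGK}. The
saving therefore decays exponentially with the number of terms, but it
does not depend on the degrees of the polynomials, which affect only
the implied constant. For the tuples \eqref{tuple} the relation
\eqref{dep} never occurs, and so \eqref{bgk2} is not needed in that
case.

\section{Proof of Lemma \ref{lem_primes}}\label{sec_primes}
We use Tur\'an's second moment method. Let $0<\ep<1/5$, let
$\mathscr{L}$ be the set of primes in $(X^\ep,X^{1/5}]$, and let
$\nu(p)$ be the number of $\ell\in\mathscr{L}$ dividing $p-1$. By
Mertens' theorem,
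\[\Lambda:=\sum_{\ell\in\mathscr{L}}\frac{1}{\ell-1}
=\log\frac{1}{5\ep}+o(1)\]
as $X\to\infty$. We choose $\ep$ so small that
$\Lambda>\max(2k,8/\theta)$ for large $X$.

The Bombieri--Vinogradov theorem \cite[Chapter 17]{IK} implies that
\[\sum_{q\le X^{2/5}}
\left|\pi(X;q,1)-\frac{\pi(X)}{\varphi(q)}\right|=o(\pi(X)).\]
Applying this with $q=\ell$ and with $q=\ell\ell'$, for distinct
$\ell,\ell'\in\mathscr{L}$, we find that
\[\sum_{p\le X}\nu(p)=(\Lambda+o(1))\pi(X)\]
and
\[\sum_{p\le X}\nu(p)(\nu(p)-1)\le(\Lambda^2+o(1))\pi(X).\]
It follows that
\[\sum_{p\le X}(\nu(p)-\Lambda)^2\le(\Lambda+o(1))\pi(X).\]
If $\nu(p)<k$ then $|\nu(p)-\Lambda|>\Lambda/2$. The number of such
primes $p\le X$ is therefore at most
\[(4/\Lambda+o(1))\pi(X)\le(\theta/2+o(1))\pi(X).\]
Lastly, the number of $p\le X$ for which $\ell^2\mid p-1$ for some
prime $\ell>X^\ep$ is at most
\[\sum_{\ell>X^\ep}\frac{X}{\ell^2}\ll X^{1-\ep}=o(\pi(X)).\]
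For large $X$ there are thus at most $\theta\pi(X)$ exceptions in all,
which proves the lemma.

\end{document}
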